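\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pen}{\operatorname{pen}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The phase transition in spline regression, uniformly in the degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the estimation of a mean vector in $\R^n$, observed in standard Gaussian noise, over the class $\Theta(d,d_0,k)$ of free-knot splines with degree $d$, $d_0$ continuous derivatives and at most $k$ pieces. Shen, Han and Han found the minimax rate up to unspecified factors depending on $d$. We find it up to universal constants, for all $n,d,d_0$ and $2\le k\le n/(d+1)$:
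\[
\inf_{\widetilde\theta}\sup_{\theta\in\Theta(d,d_0,k)}\E_\theta\|\widetilde\theta-\theta\|^2\asymp
\begin{cases}
d+1+k\log\Big(e+\dfrac{\log(en/k)}{k}\Big), & k\le k_0,\\[2mm]
k(d-d_0)\Big(1+\dfrac{\log(en/k)}{d+1}\Big), & k>k_0,
\end{cases}
\]
where $k_0=\lfloor (d+1)/(d-d_0)\rfloor+1$. Thus the transition at $k_0$ changes the order of the risk only when $\log n\gg d+1$. Once $d+1\gtrsim\log(en/k)$, unknown knots cost only a constant factor more than known ones. Least squares attains the rate, and a penalized version adapts to $d$, $d_0$ and $k$ simultaneously. We also determine the rate for $d$-monotone splines up to universal constants. This includes the lower bound of order $k\log\log(16n/k)$ for fixed $d\ge3$, which Shen, Han and Han left open.
\end{abstract}

\section{Introduction}

\subsection{Overview}

Suppose that we observe
\begin{equation}\label{eq:model}
Y_i=f_0(i/n)+\eps_i,\qquad i=1,\dots,n,
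\end{equation}
with independent $N(0,\sigma^2)$ errors, and wish to estimate $\theta_0=(f_0(i/n))_{i\le n}$. For $\Theta\subset\R^n$, write
\[
R(\Theta)\equiv\sigma^{-2}\inf_{\widetilde\theta}\sup_{\theta\in\Theta}\E_\theta\|\widetilde\theta-\theta\|^2
\]
for the normalized minimax risk. This paper concerns the class $\Theta(d,d_0,k)$ of sampled splines of degree $d\ge0$ with at most $k$ pieces, which are joined at unknown knots with $d_0\in\{-1,\dots,d-1\}$ continuous derivatives. The definition is recalled in Section~\ref{sec:spline}. Such classes are the natural targets of locally adaptive regression splines and of trend filtering \cite{MvdG97,GLCS20}, and they also serve as change-point models \cite{YCX20}.

Gao, Han and Zhang \cite{GHZ20} found the order of the minimax risk for $d=0$. Shen, Han and Han \cite{SHH20} treated every fixed degree. They proved that, for $n\ge\underline n(d)$,
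\begin{equation}\label{eq:SHH}
R(\Theta(d,d_0,k))\asymp_d
\begin{cases}
k\log\log(16n/k), & 2\le k\le k_0,\\
k\log(en/k), & k>k_0,
\end{cases}
\qquad k_0\equiv\Big\lfloor\frac{d+1}{d-d_0}\Big\rfloor+1 .
\end{equation}
The constants in \eqref{eq:SHH} are unspecified functions of $d$, and they hide much of the structure of the problem. Since $k_0\le d+2$, the first line carries no information about the dependence on $k$. The second line shows no benefit from smoothness. Neither line applies when the degree grows with $n$. The only bounds with universal constants that we know of are the classical ones,
\begin{equation}\label{eq:classical}
\dim\ \le\ R(\Theta(d,d_0,k))\ \lesssim\ \dim+\,k\log(en/k),\qquad \dim\equiv d+1+(k-1)(d-d_0).
\end{equation}
Here $\dim$ is the dimension of the model with known knots, and the upper bound comes from model selection \cite{BM01}. Estimates that are explicit in the degree have been developed for approximation with fixed knots \cite{SMS18}, but they do not address the cost of searching for the knots.

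Our first main result determines the dependence on all four parameters. With universal constants, and whenever $2\le k\le n/(d+1)$,
\begin{equation}\label{eq:main}
R(\Theta(d,d_0,k))\asymp\rho(d,d_0,k)\equiv
\begin{cases}
d+1+k\log\Big(e+\dfrac{\log(en/k)}{k}\Big), & k\le k_0,\\[2mm]
k(d-d_0)\Big(1+\dfrac{\log(en/k)}{d+1}\Big), & k>k_0 .
\end{cases}
\end{equation}
This is the whole range of the problem, since the class admits no more than $n/(d+1)$ pieces. For fixed $d$, \eqref{eq:main} reduces to \eqref{eq:SHH}. In general it has three consequences.
\begin{itemize}
\item[(i)] Above the boundary, the rate is $\dim+(k/k_0)\log(en/k)$. One logarithm is paid for each group of $k_0$ knots, and there is no further cost beyond the dimension.
\item[(ii)] If $d+1\gtrsim\log(en/k)$, then the risk is of order $\dim$ for every $d_0$ and $k$. For example, the smoothest splines of degree $d\ge\log n$ can be estimated at the parametric rate $d+k$, although their knots are unknown.
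\item[(iii)] The ratio of the risks at $k_0+1$ and at $k_0$ pieces is unbounded exactly when $(\log n)/(d+1)$ is unbounded.
\end{itemize}

Our second main result concerns the class $\Theta^*(d,k)$ of $d$-monotone splines, whose $d$-th derivative is a non-decreasing step function with at most $k$ pieces. In \cite{SHH20} its risk is bounded by $C(d)k\log\log(16n/k)$. A matching lower bound is proved in \cite{GHZ20} for $d=0$ and in \cite{SHH20} for $d=1$. Remark~3.5 of \cite{SHH20} notes an extension to $d=2$ and leaves higher degrees open. We show that, for all $d<n$ and $2\le k\le n$,
\begin{equation}\label{eq:mainshape}
R(\Theta^*(d,k))\asymp\rho^*(d,k)\equiv d+1+k\log\Big(e+\frac{\log(en/k)}{k\wedge(d+1)}\Big),
\end{equation}
again with universal constants.

The difficulty lies in the upper bounds. A net that locates each knot to relative precision $1/d$ already costs $\log d$ per knot, whereas (ii) allows only a constant. We therefore locate just one knot in every $(d+1)/4$. Between these knots we use a new maximal inequality, whose proof passes to logarithmic coordinates and controls all the remaining knots at once through a Blaschke product. The boundary $k_0$ enters through a short count of sign changes, which replaces the iterative cancellation of \cite{SHH20} and also covers the $d$-monotone class.

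Sections~\ref{sec:spline} and \ref{sec:shape} state the results without and with the shape constraint. Section~\ref{sec:max} presents the maximal inequality, and Section~\ref{sec:upper} derives the upper bounds from it. The appendices contain the lower bounds and all remaining proofs.

\subsection{Notation}

The letters $c,C,C_1,\dots$ denote positive universal constants, and the symbols $\lesssim,\gtrsim,\asymp$ hide only such constants. A \emph{block} is a set $[a;b]=\{a,\dots,b\}$ of consecutive integers. For a vector or function $f$ and a finite set $J\subset\Z$, let $\|f\|_J^2=\sum_{j\in J}f(j)^2$. We use the convention $(x)_+^0=\mathbf 1_{x>0}$. Sign changes of a sequence are counted after deleting its zeros. The Fourier transform is $\widehat v(\omega)=\int v(u)e^{-i\omega u}\,du$. We write
\[
D\equiv d+1,\qquad \lambda(a,b)\equiv a\log(e+b/a)\quad(a>0,\ b\ge0),\qquad\lambda(0,b)\equiv0 .
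\]
The elementary properties of $\lambda$ in Lemma~\ref{lem:lambda} are used throughout. In all proofs we take $\sigma=1$.

\section{Splines of arbitrary degree}\label{sec:spline}

We rescale the design points to $1,\dots,n$. A \emph{spline} of degree $d$ is a function
\begin{equation}\label{eq:spline}
f(x)=P(x)+\sum_t\sum_{l=0}^{r_t-1}a_{t,l}(x-t)_+^{d-l},
\end{equation}
where $P$ is a polynomial of degree at most $d$, and $t$ runs over finitely many real \emph{knots} with \emph{multiplicities} $r_t\in[1;D]$. The class $\Theta(d,d_0,k)$ of \cite{SHH20} consists of the vectors $(f(1),\dots,f(n))$ for which
\begin{itemize}
\item $f$ has at most $k-1$ knots, each of multiplicity at most $d-d_0$;
\item the knots are integers in $(0,n)$, at distance at least $D$ from each other and from $0$ and $n$.
\end{itemize}
Let $\widehat\theta(\Theta)$ be any least squares estimator (LSE) over $\Theta$, that is, a minimizer of $\|Y-\theta\|$ over $\theta\in\Theta$.

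\begin{theorem}\label{thm:upper}
There is a universal constant $C$ such that, for all $d\ge0$, $d_0\in[-1;d-1]$, $2\le k\le n/(d+1)$, $\theta_0\in\R^n$ and $\delta\in(0,1]$,
\[
\E_{\theta_0}\|\widehat\theta(\Theta(d,d_0,k))-\theta_0\|^2\le(1+\delta)\inf_{\theta\in\Theta(d,d_0,k)}\|\theta-\theta_0\|^2+C\delta^{-1}\sigma^2\rho(d,d_0,k).
\]
\end{theorem}

\begin{proposition}\label{prop:lower}
There is a universal constant $c>0$ such that $R(\Theta(d,d_0,k))\ge c\,\rho(d,d_0,k)$ for the same range of $n,d,d_0,k$.
\end{proposition}

Together these give \eqref{eq:main}. Because the constants are universal, the degree and the smoothness can be chosen from the data along with the number of pieces. Put $\rho(d,d_0,1)\equiv d+1$, and let $\mathcal M$ be the set of all triples $m=(d,d_0,k)$ with $1\le k\le n/(d+1)$.

\begin{theorem}\label{thm:adapt}
There is a universal constant $\tau_0$ with the following property. Let $\tau\ge\tau_0$, $\delta\in(0,1]$ and $\pen(m)=\tau\delta^{-1}\sigma^2\rho(m)$. If $\widehat m$ minimizes $\|Y-\widehat\theta(\Theta(m))\|^2+\pen(m)$ over $\mathcal M$, then for every $\theta_0\in\R^n$,
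\[
\E_{\theta_0}\|\widehat\theta(\Theta(\widehat m))-\theta_0\|^2\le\min_{m\in\mathcal M}\Big\{(1+\delta)\inf_{\theta\in\Theta(m)}\|\theta-\theta_0\|^2+3\pen(m)\Big\}.
\]
\end{theorem}

The two theorems are proved in Section~\ref{sec:upper}, and Proposition~\ref{prop:lower} in Appendix~\ref{app:lower}.

\begin{remark}[Size of the transition]
If $n\ge(k_0+1)D$, then \eqref{eq:main} gives
\[
\frac{R(\Theta(d,d_0,k_0+1))}{R(\Theta(d,d_0,k_0))}\asymp\frac{D+\log n}{D+\lambda(k_0,\log n)} .
\]
Since $k_0\le2D$, the denominator is between $D$ and $2D\log(e+(\log n)/D)$. This gives claim (iii) of the introduction. Comparing with \eqref{eq:classical}, we also see that for $k>k_0$ the classical upper bound is sharp when $d-d_0\asymp D$. For the smoothest splines it is too large by a factor of order $D\wedge\log(en/k)$.
\end{remark}

\begin{remark}[Arbitrary knots]
Our bound on the complexity, Proposition~\ref{prop:width}, allows real knots and needs no spacing. Hence \eqref{eq:main} remains true if the second condition in the definition of $\Theta(d,d_0,k)$ is dropped. The rate is then attained by the LSE over the closure of the enlarged class.
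\end{remark}

\begin{remark}[Other noise distributions]
Theorems~\ref{thm:upper} and \ref{thm:adapt}, and the upper bound in Theorem~\ref{thm:shape}, hold for every noise vector with $\E e^{v\cdot\eps}\le e^{\sigma^2\|v\|^2/2}$ for all $v\in\R^n$. Indeed, the proof of Proposition~\ref{prop:reduction} uses only that the noise is centered, together with a tail bound for the supremum of $|v\cdot\eps|$ over a set of unit vectors whose Gaussian width is known. Talagrand's comparison inequality \cite[Section 8.6]{Ver18} gives that tail bound with other universal constants.
\end{remark}

\begin{remark}
We have not tried to make the universal constants small, and we make no claim about the computational cost of the estimators.
\end{remark}

\section{Splines of arbitrary degree with a shape constraint}\label{sec:shape}

Let $\Theta^*(d,k)$ consist of the vectors $(f(1),\dots,f(n))$ for which $f$ has at most $k-1$ knots, all of them simple and in $[1;n-1]$, with coefficients $a_{t,0}\ge0$ in \eqref{eq:spline}. Equivalently, $f$ is a $d$-fold integral of a non-decreasing step function, as in \cite{SHH20}. The cases $d=0$ and $d=1$ are the isotonic step signals and the convex piecewise linear signals.

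\begin{theorem}\label{thm:shape}
There are universal constants $c,C>0$ such that, for all $0\le d<n$, $2\le k\le n$, $\theta_0\in\R^n$ and $\delta\in(0,1]$,
\[
\E_{\theta_0}\|\widehat\theta(\Theta^*(d,k))-\theta_0\|^2\le(1+\delta)\inf_{\theta\in\Theta^*(d,k)}\|\theta-\theta_0\|^2+C\delta^{-1}\sigma^2\rho^*(d,k).
\]
Moreover, $R(\Theta^*(d,k))\ge c\,\rho^*(d,k)$.
\end{theorem}

\begin{remark}
For fixed $d$ we have $\rho^*(d,k)\asymp_dk\log\log(16n/k)$. So the upper bound of \cite[Theorem 3.4]{SHH20} is sharp in every degree.
\end{remark}

\begin{remark}[When the constraint helps]
For $k\le d+2$, the rates $\rho^*(d,k)$ and $\rho(d,d-1,k)$ have the same order. For $k>d+2$,
\[
\frac{\rho(d,d-1,k)}{\rho^*(d,k)}\asymp\frac{1+x}{\log(e+x)},\qquad x=\frac{\log(en/k)}{d+1}.
\]
Hence the constraint improves the order of the risk exactly when $k>d+2$ and $\log(en/k)\gg d+1$. The classes $\Theta^*(d,k)$ may also be added to the family in Theorem~\ref{thm:adapt}, with penalty proportional to $\rho^*$. The proof is unchanged.
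\end{remark}

\section{A maximal inequality for splines with few knots}\label{sec:max}

The next result plays the part that the generalized law of the iterated logarithm plays in \cite{SHH20}. For a block $J=[a;b]$ and an integer $\kappa\ge0$, let
\[
Z_{J,\kappa}\equiv\sup_f\Big|\sum_{j\in J}\eps_jf(j)\Big| .
\]
The supremum is over all splines $f$ of degree $d$ with $\|f\|_J\le1$ that have at most $\kappa$ knots in $[a,b)$, of total multiplicity at most $D/4$.

\begin{theorem}\label{thm:max}
If the $\eps_j$ are independent standard normal, then for all $d$, $J$ and $\kappa$,
\[
\E Z_{J,\kappa}^2\le C\big(D+\lambda(\kappa,\log|J|)\big).
\]
\end{theorem}

For $\kappa=1$ the bound is of order $D+\log\log(16|J|)$. In general, $\lambda(\kappa,\log|J|)$ is essentially the cost of naming $\kappa$ of the dyadic scales of $J$, measured from its two ends. The theorem says that the positions of the knots within these scales cost only $O(D)$ in total.

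The proof, in Appendix~\ref{app:max}, draws on several known ideas. Integrated Brownian motion becomes stationary in logarithmic time \cite{Won04}, and its correlation function is dominated by a hyperbolic secant uniformly in the number of integrations \cite{AD13}. We need the counterpart of these facts for the bridge, which is tied to the polyharmonic operator \cite{Lac11}, and we derive it from Bol's identity \cite{Bol49}. The device of dividing by a Blaschke product along a contour around its zeros goes back to Carleson \cite{Car62}.

\section{Proof of the upper bounds}\label{sec:upper}

\subsection{Proof outline}

After a standard reduction, we have to bound the correlation of the noise with a normalized difference of two splines, one of which is fixed. We mark about one in every $D/4$ knots of the difference, and call the marked positions anchors. Theorem~\ref{thm:max} handles the blocks between anchors. What remains is the cost of locating the anchors.

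In general we locate each anchor exactly, at a cost of one logarithm. We can do better if the splines have no localized bumps, in the following sense. Call $f$ \emph{tame} on an interval if, for all points $\tau_0<\tau_1<\cdots$ of the interval, the sequence of divided differences $[\tau_i,\dots,\tau_{i+D}]f$ has at most $D-1$ sign changes. Splines with $k\le k_0$ pieces are tame, and so are $d$-monotone splines. A tame function is bounded by $C^D$ times its local root mean square. It is then enough to locate an anchor to within $C^{-D}$ times its distance from the fixed knots and the end points. This costs $O(D)$ plus an iterated logarithm, which we can afford because anchors are rare. The dyadic decomposition around the fixed knots follows \cite{GHZ20,SHH20}.

\subsection{Reduction to complexity width}

For $\Theta\subset\R^n$ and $\theta_\circ\in\R^n$, put
\[
Z(\Theta,\theta_\circ)\equiv\sup_{\theta\in\Theta\setminus\{\theta_\circ\}}\frac{|\eps\cdot(\theta-\theta_\circ)|}{\|\theta-\theta_\circ\|}.
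\]
The following is the usual model selection argument \cite{BM01}. We include its proof in Appendix~\ref{app:tech}.

\begin{proposition}\label{prop:reduction}
Let $(\Theta_m)$ be finitely many closed sets and let $\rho_m\ge1$. Suppose that $\E Z(\Theta_m,\theta_\circ)\le C_0\sqrt{\rho_m}$ for all $m$ and all $\theta_\circ\in\Theta_m$, and that $\sum_me^{-\rho_m/2}\le C_0$. Let $\delta\in(0,1]$, $\tau\ge16(C_0+1)^2$ and $\pen(m)=\tau\rho_m/\delta$. If $(\widehat m,\widehat\theta)$ minimizes $\|Y-\theta\|^2+\pen(m)$ over $m$ and $\theta\in\Theta_m$, then
\[
\E_{\theta_0}\|\widehat\theta-\theta_0\|^2\le\min_m\Big\{(1+\delta)\inf_{\theta\in\Theta_m}\|\theta-\theta_0\|^2+3\pen(m)\Big\}.
\]
\end{proposition}

The main estimate is the following.

\begin{proposition}\label{prop:width}
Let $1\le K\le N\le KD$ be integers, and put $s=\lceil N/D\rceil$ and $\Lambda=\lambda(s,n)$. Let $\mathcal F$ be a family of splines of degree $d$, each having at most $K$ knots, of total multiplicity at most $N$. Let $\Theta=\{(f(1),\dots,f(n)):f\in\mathcal F\}$ and $\theta_\circ\in\Theta$.
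\begin{itemize}
\item[(a)] We have $\E Z(\Theta,\theta_\circ)^2\le C(sD+\Lambda)$.
\item[(b)] If every $f\in\mathcal F$ is tame on $\R$, then $\E Z(\Theta,\theta_\circ)^2\le C(sD+\lambda(K,\Lambda))$.
\end{itemize}
\end{proposition}

\subsection{Groundwork}

The next two lemmas are proved in Appendix~\ref{app:tech}.

\begin{lemma}\label{lem:tame}
A spline of degree $d$ is tame on an interval $I$ in each of the following cases:
\begin{itemize}
\item[(i)] its knots in $I$ have total multiplicity at most $D$;
\item[(ii)] its knots in $I$ are simple and have non-negative coefficients.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:local}
{\rm(i)} If $h\ge3D$ and $f$ is tame on $[x-h,x+h]$, then
\[
|f(x)|\le15^Dh^{-1/2}\|f\|_{\Z\cap[x-h,x+h]} .
\]
{\rm(ii)} If $f$ is tame on an interval containing the block $I$, then
\[
\Big|\sum_{j\in I}\eps_jf(j)\Big|\le4D\,|I|^{1/2}S_I\max_{j\in I}|f(j)|,\qquad S_I\equiv|I|^{-1/2}\max_{l\in I}\Big|\sum_{j\in I,\,j\le l}\eps_j\Big| .
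\]
\end{lemma}

Note that $S_I$ is a $1$-Lipschitz function of $\eps$, and that $\E S_I^2\le4$ by Doob's inequality.

\subsection{Main proof}

\begin{proof}[Proof of Proposition~\ref{prop:width}]
Let $f_\circ\in\mathcal F$ generate $\theta_\circ$. Take $f\in\mathcal F$ and put $g=f-f_\circ$. Then $g$ has at most $2K$ knots, of total multiplicity at most $2N$. We will use the inequalities $s\le K\le sD$.

\emph{Step 1: anchors.} List the knots of $g$ in $[1,n)$ in increasing order, repeating each according to its multiplicity. Mark every $(\lfloor D/4\rfloor+1)$-th entry. For each marked entry $t$, call $\lfloor t\rfloor$ an \emph{anchor}. There are at most $8N/D\le q\equiv8s$ anchors. If a block $[a;b]\subset[1;n]$ contains no anchor, then the knots of $g$ in $[a,b)$ have total multiplicity at most $D/4$.

In Steps 2 and 3 we cover the anchors by at most $q$ disjoint blocks $I$, called \emph{selected cells}. The rest of $[1;n]$ is a union of at most $q+1$ maximal blocks $J$. Let $\kappa_J$ be the number of knots of $g$ in $[\min J,\max J)$, so that $\sum_J\kappa_J\le2K$. The \emph{configuration} $\alpha$ of $g$ consists of the selected cells and the numbers $\kappa_J$. Define
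\[
F_\alpha\equiv\Big(\sum_IS_I^2+\sum_JZ_{J,\kappa_J}^2\Big)^{1/2}.
\]
The summands depend on disjoint sets of coordinates, so $F_\alpha$ is $1$-Lipschitz in $\eps$. By superadditivity of $\lambda$,
\[
\sum_J\log|J|\le\sum_J\lambda(1,|J|)\le\lambda(q+1,n)\le9\Lambda .
\]
Theorem~\ref{thm:max} and superadditivity then give
\[
\E F_\alpha^2\le4q+C(q+1)D+C\lambda(2K,9\Lambda)\lesssim sD+\lambda(K,\Lambda).
\]
For given cells, there are at most $2^{2K+q+1}\le e^{CsD}$ choices of $(\kappa_J)$. Suppose now that the selected cells can be chosen in at most $\mathcal N$ ways, and that
\begin{equation}\label{eq:dominate}
\Big|\sum_{j=1}^n\eps_jg(j)\Big|\le\sqrt8\,\|g\|_{[1;n]}\,F_\alpha
\end{equation}
for every $g$. Then Lemma~\ref{lem:gauss} yields
\begin{equation}\label{eq:union}
\E Z(\Theta,\theta_\circ)^2\lesssim sD+\lambda(K,\Lambda)+\log\mathcal N .
\end{equation}

\emph{Step 2: proof of (a).} Let each anchor be a selected cell. Then \eqref{eq:dominate} follows from the Cauchy--Schwarz inequality, and $\log\mathcal N\le2\lambda(q,n)\lesssim\Lambda$. Since $\lambda(K,\Lambda)\le K+\Lambda$, claim (a) follows from \eqref{eq:union}.

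\emph{Step 3: proof of (b).} Let $T$ consist of $1$, $n$ and the knots of $f_\circ$ in $[1,n]$. On a subinterval of $[1,n]$ that misses $T$, the function $f_\circ$ is a polynomial, so $g$ is tame there.

We partition $[1;n]$ into \emph{windows} that depend only on $T$. Each $j$ with $\dist(j,T)<1$ is a window $W$ by itself, and for such a window we put $W^+=W$. Next, split each gap between consecutive points of $T$ into two halves. In each half, the integers with $2^i\le\dist(j,T)<2^{i+1}$ form a window $W$ of level $i\ge0$. It satisfies $|W|\le2^i$, and we put $W^+=\{j\in\Z:\dist(j,W)\le2^{i-1}\}$. A point $j\in W^+$ lies in the same gap as $W$, and $2^{i-1}\le\dist(j,T)<2^{i+2}$. Hence every $j$ belongs to at most seven of the sets $W^+$. A gap of length $l$ contains $O(\lambda(1,l))$ windows, so there are at most $C\lambda(K,n)$ windows in all.

Put $M=(8D\cdot15^D)^2$, and let $q_W$ be the number of anchors in $W$. If $q_W\ge1$, divide $W$ into at most $q_WM$ cells by a fixed rule. If $|W|\le q_WM$, the cells are singletons. Otherwise they are blocks of size at most $\lceil|W|/(q_WM)\rceil\le2^{i+1}/(q_WM)$. Select the cells that contain an anchor. We claim that
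\begin{equation}\label{eq:window}
\sum_{I\subset W}\Big|\sum_{j\in I}\eps_jg(j)\Big|\le\|g\|_{W^+}\Big(\sum_{I\subset W}S_I^2\Big)^{1/2},
\end{equation}
where $I$ runs over the selected cells. For singletons this is the Cauchy--Schwarz inequality. In the other case $2^i>M\ge6D$, so Lemma~\ref{lem:local}(i) applies with $h=2^{i-1}$ at each point of $W$. Combining it with Lemma~\ref{lem:local}(ii), we get
\[
\Big|\sum_{j\in I}\eps_jg(j)\Big|\le4D\Big(\frac{2^{i+1}}{q_WM}\Big)^{1/2}S_I\cdot15^D2^{-(i-1)/2}\|g\|_{W^+}=q_W^{-1/2}S_I\|g\|_{W^+}.
\]
At most $q_W$ cells of $W$ are selected, so \eqref{eq:window} follows. Now sum \eqref{eq:window} over $W$, and add the bounds $|\sum_{j\in J}\eps_jg(j)|\le\|g\|_JZ_{J,\kappa_J}$. Since $\sum_W\|g\|_{W^+}^2+\sum_J\|g\|_J^2\le8\|g\|_{[1;n]}^2$, the Cauchy--Schwarz inequality gives \eqref{eq:dominate}.

To count the selections, first choose $(q_W)$, and then choose at most $q_W$ cells in each window. Lemma~\ref{lem:lambda}(iii) gives
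\[
\log\mathcal N\le2\lambda\big(q,C\lambda(K,n)\big)+2q\log(e+M)\lesssim\lambda\big(s,\lambda(K,n)\big)+sD .
\]
Finally, $\lambda(K,n)\le\lambda(sD,Dn)=D\Lambda$, and $\lambda(s,D\Lambda)\le s\log D+\lambda(s,\Lambda)\le sD+\lambda(K,\Lambda)$. So (b) follows from \eqref{eq:union}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:upper} and \ref{thm:adapt}, and of the upper bound in Theorem~\ref{thm:shape}]
For $k\ge2$, set
\begin{equation}\label{eq:param}
K=k-1,\qquad r=d-d_0,\qquad N=Kr,\qquad s=\lceil N/D\rceil,\qquad \ell=\log(en/k),
\end{equation}
with $r=1$ for the class $\Theta^*(d,k)$. The condition $k\le k_0$ is equivalent to $N\le D$, and so to $s=1$. For $k>k_0$ we have $s\asymp kr/D$. For $\Theta^*(d,k)$ we have $s\asymp k/(k\wedge D)$. Therefore
\begin{equation}\label{eq:rates}
\rho\asymp\begin{cases}sD+\lambda(K,s\ell),&k\le k_0,\\ sD+s\ell,&k>k_0,\end{cases}
\qquad\qquad\rho^*\asymp sD+\lambda(K,s\ell).
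\end{equation}
Since $k\le2sD$ and $k\le n$, we also have $\Lambda\le s\ell+s\log(4D)\le s\ell+2sD$.

If $k>k_0$, apply Proposition~\ref{prop:width}(a). If $k\le k_0$, or if the class is $\Theta^*(d,k)$, then Lemma~\ref{lem:tame} shows that the generating splines are tame, and we apply Proposition~\ref{prop:width}(b). In each case $\E Z(\Theta,\theta_\circ)^2$ is at most a universal multiple of the rate in \eqref{eq:rates}. For $k=1$ it is at most $D$.

Each class is a finite union of subspaces or polyhedral cones, so it is closed. Proposition~\ref{prop:reduction}, applied to a single class, gives the oracle inequalities for the LSE. For Theorem~\ref{thm:adapt}, note that $\rho(d,d_0,k)\ge(d+k)/2$. Hence $\sum_{m}e^{-\rho(m)/2}\le\sum_{d,k}(d+1)e^{-(d+k)/4}\le C$, and Proposition~\ref{prop:reduction} applies to the whole family. The same estimate holds for $\rho^*$.
\end{proof}

\appendix

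\section{Proof of the lower bounds}\label{app:lower}

We use the notation \eqref{eq:param} and prove that $R$ dominates the rates in \eqref{eq:rates}. Geometrically spaced knots and localized bumps appear already in \cite{GHZ20,SHH20}. What we add is control of the constants, and a cluster of fixed knots that localizes a perturbation while preserving $d$-monotonicity.

\begin{lemma}\label{lem:fano}
Let $p\ge1$, and let $e_1,\dots,e_M$ be unit vectors with $\sum_{i'\ne i}|e_i\cdot e_{i'}|\le1/2$ for each $i$. Suppose that for every $a>0$ there is a vector $\theta^a$ such that $\theta^a+a\sum_{i\in S}e_i\in\Theta$ whenever $|S|\le p$. Then $\lambda(p,M)\lesssim R(\Theta)+p$.
\end{lemma}

\begin{proof}
We may assume that $M/p$ exceeds a large constant. By \cite[Lemma 4.10]{Mas07}, there are at least $\exp(0.2\,p\log(M/p))$ subsets of $[1;M]$ of size $p$ whose pairwise symmetric differences have size at least $p/2$. The Gram matrix of the $e_i$ has eigenvalues in $[1/2,3/2]$. So the squared distances between the corresponding signals lie in $[a^2p/4,\,3a^2p]$. Take $a^2$ to be a small multiple of $\log(M/p)$, and apply Fano's inequality \cite[Theorem 2.5]{Tsy09}.
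\end{proof}

Let $A=2^{16}$ and $t_i=t_0A^i$. Suppose that vectors $h_i\in[0,1]^n$ satisfy
\begin{equation}\label{eq:scales}
\sum_jh_i(j)\le2t_i/D,\qquad\|h_i\|^2\ge t_i/(16D).
\end{equation}
For $i<i'$ we have $h_i\cdot h_{i'}\le2t_i/D$, so the correlation of $h_i$ and $h_{i'}$ is at most $32\cdot256^{-|i-i'|}$. The normalized vectors thus satisfy the first hypothesis of Lemma~\ref{lem:fano}. Our basic example is $g_t(x)=(1-x/t)^d\mathbf 1_{x\le t}$. For $t\ge4D$, comparison with integrals gives
\begin{equation}\label{eq:gt}
\sum_{j\ge1}g_t(j)\le\frac tD,\qquad\sum_{j\ge1}g_t(j)^2\ge\frac t{2d+1}-1\ge\frac t{4D}.
\end{equation}
The spline $(-1)^Dg_t$ has a single simple knot, and its coefficient is positive.

\begin{proof}[Proof of Proposition~\ref{prop:lower} and of the lower bound in Theorem~\ref{thm:shape}]
\emph{Step 1: dimension.} Place knots at $D,2D,\dots,KD$. Every piece then contains at least $D$ design points, so $\Theta(d,d_0,k)$ contains a subspace of dimension $D+N$. For $\Theta^*(d,k)$, use $K\wedge(n-D)$ knots at $D,D+1,\dots$. The corresponding truncated powers vanish on $[1;D]$ and form a triangular system. So the class contains a cone with non-empty interior in a subspace of dimension $(D+K)\wedge n\ge D\vee k$. A set that contains arbitrarily large balls of a $p$-dimensional subspace has minimax risk at least $p$. In both cases we obtain
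\begin{equation}\label{eq:dimlb}
R\gtrsim D+N\ge sD\ge K .
\end{equation}

\emph{Step 2: the case $s\le2$ of the bound $R\gtrsim\lambda(K,s\ell)$.} Let $t_i=DA^i$ for $1\le i\le M$, where $M=(\lfloor\log_A(n/(2D))\rfloor)_+$. Any combination of at most $K$ of the splines $(-1)^Dg_{t_i}$ with positive coefficients generates an element of $\Theta^*(d,k)$, and also of $\Theta(d,d_0,k)$. By \eqref{eq:gt}, \eqref{eq:dimlb} and Lemma~\ref{lem:fano}, we have $\lambda(K,M)\lesssim R$. Since $\ell\lesssim M+D$, it follows that $\lambda(K,\ell)\lesssim\lambda(K,M)+D\lesssim R$. This settles $\Theta(d,d_0,k)$ for $k\le k_0$, and $\Theta^*(d,k)$ for $K<2D$.

\emph{Step 3: $\Theta(d,d_0,k)$ with $k>k_0$.} From the multiples of $D$ in $[D,n-D]$, form $M=\lfloor(\lfloor n/D\rfloor-1)/k_0\rfloor$ disjoint groups of $k_0$ consecutive points. Then $M\ge n/(4Dk_0)$. Give each point multiplicity $r$. Since $k_0r\ge D+1$, each group carries a non-zero B-spline of degree $d$ supported between its first and last points. Its sample vector is non-zero, because every piece contains $D$ design points. These vectors have disjoint supports, and any combination of $p=\lfloor K/k_0\rfloor$ of them lies in the class. Hence $\lambda(p,M)\lesssim R$. Now $p\asymp s$ and $M/p\ge n/(4Dk)$, so $s\ell\lesssim\lambda(p,M)+sD\lesssim R$.

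\emph{Step 4: $\Theta^*(d,k)$ with $K\ge2D$.} Let $b=\lfloor K/(2D)\rfloor\asymp s$, and take $b$ disjoint blocks of length $n_1=\lfloor n/b\rfloor\ge n/k$ in $[1;n]$. We describe the construction in the block $[1;n_1]$, and translate it to the other blocks.

Let $t_i=D^3A^i$ for $1\le i\le M_1$, where $M_1=(\lfloor\log_A(n_1/(2D^3))\rfloor)_+$. Let $B_i$ be the B-spline of degree $d$ with the $D+1$ knots
\[
D,\ 2D,\ \dots,\ D^2,\ D^2+t_i ,
\]
normalized as a member of a partition of unity. Then $0\le B_i\le1$, and $B_i$ is supported inside the block. The formula for the last piece of a B-spline gives, for $y>0$,
\[
B_i(D^2+y)=\gamma_ig_{t_i}(y),\qquad\gamma_i=\prod_{l=2}^D\frac{t_i}{t_i+D^2-lD}\in[1/2,1].
\]
Since $D^2\le t_i/D$, the bounds \eqref{eq:gt} imply \eqref{eq:scales} for the samples of $B_i$. The coefficient of $(-1)^DB_i$ at its last knot is positive.

Let $e_1,\dots,e_{bM_1}$ be the normalized samples of the splines $(-1)^DB_i$ from all blocks. Given $a$, let $\theta^a$ be generated by a large positive multiple of $\sum_t(x-t)_+^d$, where $t$ runs over the $bD$ fixed knots, namely $D,\dots,D^2$ and their translates. If $|S|\le p\equiv K-bD$, then $\theta^a+a\sum_{i\in S}e_i$ has at most $K$ knots, all with non-negative coefficients. Lemma~\ref{lem:fano} and \eqref{eq:dimlb} give $\lambda(p,bM_1)\lesssim R$; for $M_1=0$ this is just \eqref{eq:dimlb}. Finally, $p\ge K/2$ and $\ell\lesssim M_1+D$, so
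\[
\lambda(K,s\ell)\lesssim\lambda(p,bM_1)+sD\lesssim R .\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:max}}\label{app:max}

We first prove a version for integrals and then pass to sums.

\subsection{The continuous inequality}

\begin{proposition}\label{prop:cont}
Let $D\ge4$, $\kappa\ge1$ and $L\ge1$. Let $\mathcal S$ be the set of splines $f$ of degree $d$ with $\|f\|_{L^2(0,1)}\le1$ that have at most $\kappa$ knots in $(0,1)$, of total multiplicity at most $D/4$, each satisfying $|\log(t/(1-t))|\le L$. If $U:\R^n\to L^2(0,1)$ is linear with norm at most $1$, then
\[
\E\sup_{f\in\mathcal S}\langle f,U\eps\rangle^2\le C\big(D+\lambda(\kappa,L)\big).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: logarithmic coordinates.} Let $H$ be the real Sobolev space of order $D$ on $\R$, with the norm
\[
\|v\|_H^2=\frac1{2\pi}\int|\widehat v(\omega)|^2w(\omega)\,d\omega,\qquad w(\omega)=\prod_{j=0}^d\Big(1+\frac{\omega^2}{(j+1/2)^2}\Big).
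\]
We need three bounds on the weight:
\begin{equation}\label{eq:w}
w(\omega)\le\cosh(\pi\omega),\qquad w(\omega)\ge(|\omega|/D)^{2D},\qquad w(\omega)\ge2^{(|\omega|\wedge D)-1}.
\end{equation}
The first follows from the product formula for $\cosh$, and the second is immediate. The third holds because each factor with $j+1/2\le|\omega|$ is at least $2$.

For $v\in C_c^\infty(\R)$, define
\[
\phi(x)=(x(1-x))^{D-1/2}\,v\Big(\log\frac x{1-x}\Big),\qquad\psi(y)=(1+y)^{2D-1}\phi\Big(\frac y{1+y}\Big)=y^{D-1/2}v(\log y),
\]
for $0<x<1$ and $y>0$. Bol's identity states that $(d/dy)^m[y^{m-1}g(1/y)]=(-1)^my^{-m-1}g^{(m)}(1/y)$; it can be checked on monomials. With $m=2D$ it gives $\psi^{(2D)}(y)=(1+y)^{-2D-1}\phi^{(2D)}(y/(1+y))$. Hence $\int_0^\infty\psi\psi^{(2D)}=\int_0^1\phi\phi^{(2D)}$. Moreover, $\psi^{(D)}(y)=y^{-1/2}\big[\prod_{j=0}^d(\partial+j+\frac12)v\big](\log y)$. Integration by parts and Plancherel's theorem now give
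\[
\int_0^1|\phi^{(D)}|^2=\int_0^\infty|\psi^{(D)}|^2=c_D^2\|v\|_H^2,\qquad c_D=\prod_{j=0}^d(j+1/2).
\]
Let $\Pi$ be the orthogonal projection of $L^2(0,1)$ onto the polynomials of degree at most $d$. The functions $\phi^{(D)}$ with $\phi\in C_c^\infty(0,1)$ are dense in $\ker\Pi$. So $v\mapsto c_D^{-1}\phi^{(D)}$ extends to a unitary map $\mathcal T:H\to\ker\Pi$.

Let $f\in\mathcal S$ have knots $t_i$ with multiplicities $r_i$, and put $u_i=\log(t_i/(1-t_i))\in[-L,L]$. The distribution $f^{(D)}$ is a combination of the $\delta_{t_i}^{(l)}$ with $l<r_i$. Therefore
\[
\mu(v)\equiv\langle f,\mathcal Tv\rangle=\sum_i\sum_{l<r_i}c_{i,l}\,v^{(l)}(u_i)
\]
for some numbers $c_{i,l}$, first for $v\in C_c^\infty(\R)$ and then, by continuity, for all $v\in H$. The functional $\mu$ has norm at most $1$, which means that
\begin{equation}\label{eq:munorm}
\frac1{2\pi}\int|\widehat\mu(\omega)|^2w(\omega)^{-1}\,d\omega\le1 .
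\end{equation}
Put $X=\mathcal T^{-1}(\mathrm{Id}-\Pi)U\eps$. Then $|\langle f,U\eps\rangle|\le\|\Pi U\eps\|+|\mu(X)|$, and $\E\|\Pi U\eps\|^2\le D$. So it suffices to bound $\sup_f|\mu(X)|$.

The vector $X$ is the image of $\eps$ under a contraction from $\R^n$ to $H$. Consequently $\E\|QX\|_H^2\le\operatorname{rank}Q$ for each orthogonal projection $Q$. Likewise $\E|\zeta(X)|^2\le2\|\zeta\|^2$ for each bounded real-linear map $\zeta:H\to\mathbb C$.

\emph{Step 2: a contour formula.} Define
\[
F(z)=\mu\Big(u\mapsto\frac1{2\sinh((z-u)/2)}\Big),\qquad B(z)=\prod_i\tanh\Big(\frac{z-u_i}4\Big)^{r_i},\qquad G=FB,
\]
where $F$ is computed from the formula for $\mu$ in terms of derivatives. In the strip $|\Im z|<2\pi$, the only poles of $F$ are at the points $u_i$, and they have order at most $r_i$. So $G$ is analytic in this strip. It decays exponentially as $|\Re z|\to\infty$.

On the lines $\Im z=\pm\pi$ we have $|B|=1$. On the same lines, $F$ is a unimodular multiple of the convolution of $\mu$ with $1/(2\cosh(\cdot/2))$, and the latter function has Fourier transform $\pi/\cosh(\pi\omega)$. By \eqref{eq:w} and \eqref{eq:munorm}, $\int|G(x\pm i\pi)|^2dx\le\pi^2$. Since $|G|^2$ is subharmonic, $\int|G(x+iy)|^2dx$ is convex in $y$. Together with the mean value inequality, this gives
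\begin{equation}\label{eq:G}
\iint_{|y|\le\pi}|G(x+iy)|^2\,dx\,dy\le2\pi^3,\qquad\sup_{|\Im z|\le1}|G(z)|\le C .
\end{equation}
For $z=x+iy$ we have $|\tanh(z/4)|^2=\dfrac{\cosh(x/2)-\cos(y/2)}{\cosh(x/2)+\cos(y/2)}$. Hence, for $|y|\le1$,
\begin{equation}\label{eq:tanh}
|\tanh(z/4)|\ge c\,(|z|\wedge1),\qquad0\le1-|\tanh(z/4)|^2\le4e^{-|x|/2}.
\end{equation}

Fix $h\in(0,1]$, to be chosen in Step 4. Let $\nu_j$ be the total multiplicity of the $u_i$ in $[jh,(j+1)h)$, and call $\nu=(\nu_j)$ the \emph{pattern} of $f$. Let $\mathcal J=\{j:\nu_j>0\}$, so that $|\mathcal J|\le D/4$. For $0<y\le1$, let $\Gamma_y$ be the boundary of the union of the rectangles
\[
[jh-y,(j+1)h+y]\times[-y,y],\qquad j\in\mathcal J .
\]
This contour depends only on $\nu$ and $y$. Its length is at most $3D$, and it stays at distance at least $y$ from every $u_i$. If $v\in H$ extends to an entire function, the residue theorem gives $\mu(v)=\frac1{2\pi i}\oint_{\Gamma_y}vF\,dz$. Thus
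\begin{equation}\label{eq:contour}
|\mu(v)|\le\int_{\Gamma_y}\frac{|v|\,|G|}{|B|}\,|dz| .
\end{equation}

\emph{Step 3: high frequencies.} Let $A\ge1$, and put $y_p=1/(2^pA)$ for $p\ge1$. Decompose $v\in H$ orthogonally as $v=v_0+\sum_{p\ge1}v_p$. Here $v_0$ contains the frequencies $|\omega|\le AD$, and $v_p$ contains the frequencies $D/(2y_p)<|\omega|\le D/y_p$. Each component is entire. By \eqref{eq:tanh}, $|B|\ge(cy_p)^{D/4}$ on $\Gamma_{y_p}$. So \eqref{eq:G} and \eqref{eq:contour} give
\[
\sum_{p\ge1}|\mu(v_p)|\le\mathfrak h_\nu(v)\equiv\sum_{p\ge1}(C/y_p)^{D/4}\int_{\Gamma_{y_p}}|v_p|\,|dz| .
\]
For $|\Im z|\le y_p$, the Cauchy--Schwarz inequality and the second bound in \eqref{eq:w} yield
\[
|v_p(z)|\le e^D(D/y_p)^{1/2}(2y_p)^D\|v\|_H .
\]
As $D\ge4$, the $p$-th term of $\mathfrak h_\nu(v)$ is at most $C_1^Dy_p^{D/2}\|v\|_H$. By the last observation of Step 1, its expectation at $v=X$ is at most $C_1^Dy_p^{D/2}$, after enlarging $C_1$. The constant $C_1\ge1$ depends on neither $A$ nor $h$. We now fix $A=C_1^2$. Then $C_1^Dy_p^{D/2}\le4^{-p}$, and so
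\begin{equation}\label{eq:high}
\mathfrak h_\nu(v)\le\|v\|_H,\qquad\E\,\mathfrak h_\nu(X)\le1 .
\end{equation}

\emph{Step 4: low frequencies.} Fix $h=1/(50A)$, which is a universal constant. Let $H_0\subset H$ be the subspace of functions with frequencies $|\omega|\le AD$. At these frequencies \eqref{eq:w} gives $w(\omega)\ge\frac12\,2^{|\omega|/A}$, while $e^{14h|\omega|}\le2^{|\omega|/(2A)}$. Hence, for $v\in H_0$ and $|y|\le7h$,
\begin{equation}\label{eq:strip}
\int|v(x+iy)|^2dx\le2\|v\|_H^2,\qquad\sup_x|v(x+iy)|\le C\|v\|_H .
\end{equation}

Let $\Delta_j(a)$ be the closed disc with center $jh$ and radius $a$. Let $\Gamma^j$ be the part of $\Gamma_h$ that lies on the $j$-th rectangle. Then $\Gamma^j\subset\Delta_j(3h)$. If $z\in\Gamma^j$ and $u_i\in[lh,(l+1)h)$, then $|z-u_i|\ge h$ and $|\Re z-u_i|\ge(|j-l|-4)h$. By \eqref{eq:tanh}, $-\log|\tanh((z-u_i)/4)|\le Ce^{-|j-l|h/2}$. Therefore
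\[
\frac1{|B|}\le2^{m_j}\quad\text{on }\Gamma^j,\qquad m_j\equiv\Big\lceil C_2\sum_l\nu_le^{-|j-l|h/2}\Big\rceil .
\]
The integers $m_j$ depend only on $\nu$, and $\sum_{j\in\mathcal J}m_j\le C\sum_l\nu_l\le CD$.

Let $V\subset H_0$ be the subspace of functions that vanish to order $m_j$ at $jh$ for every $j\in\mathcal J$. Let $P$ and $Q$ be the orthogonal projections of $H$ onto $V$ and onto $H_0\ominus V$, respectively. Then $\operatorname{rank}Q\le CD$. For $v\in V$, Schwarz's lemma gives $\sup_{\Delta_j(3h)}|v|\le2^{-m_j}\sup_{\Delta_j(6h)}|v|$. This cancels the factor $1/|B|$ in \eqref{eq:contour}. With $S=\bigcup_{j\in\mathcal J}\Delta_j(7h)$, we obtain
\[
|\mu(v)|\le C\sum_{j\in\mathcal J}\sup_{\Delta_j(6h)}|v|\ \sup_{\Delta_j(3h)}|G|\le C\|v\|_{L^2(S)}\|G\|_{L^2(S)}\le C_3\|v\|_{L^2(S)},\qquad v\in V .
\]
Here we used the mean value inequality on discs of radius $h$, the bounded overlap of the discs $\Delta_j(7h)$, and \eqref{eq:G}. By \eqref{eq:strip}, we have $\|Pv\|_{L^2(S)}\le C\|v\|_H$ for all $v\in H$, and
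\[
\E\|PX\|_{L^2(S)}^2\le C\operatorname{area}(S)\le CD .
\]

\emph{Step 5: conclusion.} We have shown that every $f$ with pattern $\nu$ satisfies
\[
|\mu(v)|\le\mathfrak n_\nu(v)\equiv\|Qv\|_H+C_3\|Pv\|_{L^2(S)}+\mathfrak h_\nu(v),\qquad v\in H .
\]
The seminorm $\mathfrak n_\nu$ depends only on $\nu$. By Step 4 and \eqref{eq:high}, it is bounded by $C\|\cdot\|_H$, and $\E\,\mathfrak n_\nu(X)\le C\sqrt D$. In particular, $\mathfrak n_\nu(X)$ is a $C$-Lipschitz function of $\eps$. A pattern is determined by its support, which consists of at most $\kappa$ out of $CL$ possible indices, and by its positive values, which can be chosen in at most $2^D$ ways. So there are at most $\exp(D+C\lambda(\kappa,L))$ patterns. Lemma~\ref{lem:gauss} completes the proof.
\end{proof}

\subsection{From integrals to sums}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
If $D<4$ or $\kappa=0$, then every admissible $f$ is a polynomial on $J$, and $\E Z_{J,\kappa}^2\le D$. So let $D\ge4$ and $\kappa\ge1$, and put $m=\lceil D/2\rceil\ge2$. Write $J=[a;b]$ and $\Delta(x)=(x-a)\wedge(b-x)$. Let $f$ be admissible in the definition of $Z_{J,\kappa}$.

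By Lemmas~\ref{lem:tame} and \ref{lem:local}(i), $|f(y)|\le15^D$ whenever $\Delta(y)\ge4D$. Lemma~\ref{lem:bernstein}, with $h=\Delta(y)/2$, then gives
\[
|f^{(m)}(y)|\le(C_1D/\Delta(y))^m\qquad\text{whenever }\Delta(y)\ge8D .
\]
The factor $C^D$ has been absorbed into $C_1^m$, since $D\le2m$.

Let $\Phi$ be the kernel of Lemma~\ref{lem:kernel}, and suppose that $\Delta(x)\ge16D$. On $[x-2m,x+2m]$, the function $f$ differs from its Taylor polynomial of degree $m-1$ at $x$ by at most
\[
\frac{(2m)^m}{m!}\Big(\frac{2C_1D}{\Delta(x)}\Big)^m\le\Big(\frac{4eC_1D}{\Delta(x)}\Big)^m .
\]
Since $\Phi$ reproduces this polynomial, and $4m+1\le3^m$, we get
\begin{equation}\label{eq:reproduce}
\Big|f(x)-\sum_{j\in J}f(j)\Phi(x-j)\Big|\ \vee\ \Big|f(x)-\int f(y)\Phi(x-y)\,dy\Big|\le\eta(x)\equiv\Big(\frac{C_2D}{\Delta(x)}\Big)^m .
\end{equation}
Fix an integer $A'\ge16\vee2C_2$. If $|J|\le10A'D$, the theorem follows from $Z_{J,\kappa}\le\|\eps\|_J$, so assume otherwise. Where $\Delta\ge A'D$, we have $\eta\le2^{-m}(A'D/\Delta)^2$. Hence
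\[
\sum_{j:\,\Delta(j)\ge A'D}\eta(j)+\int_{\Delta\ge A'D}\eta^2\le CD2^{-m}\le C .
\]
The first bound in \eqref{eq:reproduce} and Lemma~\ref{lem:kernel}(ii) now show that $\|f\|_{L^2(\Delta\ge A'D)}\le C$.

Put $J'=\{j\in J:\Delta(j)\ge(A'+3)D\}$ and $\xi=\sum_{j\in J'}\eps_j\Phi(\cdot-j)$. The second bound in \eqref{eq:reproduce} gives
\[
\Big|\sum_{j\in J}\eps_jf(j)\Big|\le\|\eps\|_{J\setminus J'}+\sum_{j\in J'}|\eps_j|\,\eta(j)+\Big|\int f\xi\Big| .
\]
The first two terms do not depend on $f$, and their second moments are $O(D)$.

For the third term, recall that $f$ has at most $D/4$ knots in $[a,b)$. So there are integers $a'\in[a+A'D,a+(A'+1)D)$ and $b'\in(b-(A'+1)D,b-A'D]$ such that $(a',a'+1)$ and $(b'-1,b')$ contain no knot. There are $D^2$ possible pairs $(a',b')$. For each pair, $\xi$ is supported in $[a',b']$, and $\eps\mapsto\xi$ is a contraction into $L^2(a',b')$. Also $\|f\|_{L^2(a',b')}\le C$. After rescaling $(a',b')$ to $(0,1)$, the knots satisfy the hypothesis of Proposition~\ref{prop:cont} with $L=\log|J|$. Apply that proposition to each pair, and use Lemma~\ref{lem:gauss} for the maximum over pairs. This gives
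\[
\E\sup_f\Big(\int f\xi\Big)^2\lesssim D+\lambda(\kappa,\log|J|).\qedhere
\]
\end{proof}

\section{Proofs of the technical results in Section~\ref{sec:upper}}\label{app:tech}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
Let $\theta_m$ be a point of $\Theta_m$ closest to $\theta_0$, and put $V_m=Z(\Theta_m,\theta_0)$. For $\theta\in\Theta_m$ we have $\|\theta_m-\theta_0\|\le\|\theta-\theta_0\|$ and $\|\theta-\theta_m\|\le2\|\theta-\theta_0\|$. So $V_m\le2Z(\Theta_m,\theta_m)+|\eps\cdot e|$ for a fixed unit vector $e$, and $\E V_m\le(2C_0+1)\sqrt{\rho_m}$. Put $E_m=(V_m-(2C_0+2)\sqrt{\rho_m})_+$. Since $V_m$ is $1$-Lipschitz, Gaussian concentration gives
\[
\E E_m^2\le\int_0^\infty2u\,e^{-(u+\sqrt{\rho_m})^2/2}\,du\le2e^{-\rho_m/2}.
\]
Let $\eta=\delta/(1+\delta)\ge\delta/2$. Combine the minimizing property of $(\widehat m,\widehat\theta)$ with the bound $2\eps\cdot(\widehat\theta-\theta_0)\le\eta\|\widehat\theta-\theta_0\|^2+V_{\widehat m}^2/\eta$. For every $m$, we get
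\[
(1-\eta)\|\widehat\theta-\theta_0\|^2\le\|\theta_m-\theta_0\|^2-2\eps\cdot(\theta_m-\theta_0)+\pen(m)+V_{\widehat m}^2/\eta-\pen(\widehat m).
\]
By the choice of $\tau$, we have $V_{\widehat m}^2/\eta-\pen(\widehat m)\le(4/\delta)\sum_{m'}E_{m'}^2$. The expectation of this sum is at most $8C_0/\delta\le\pen(m)/2$. Take expectations and multiply by $(1-\eta)^{-1}=1+\delta\le2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tame}]
Knots outside $I$ contribute a polynomial of degree at most $d$ on $I$, so we may ignore them. The function $M_i(t)=[\tau_i,\dots,\tau_{i+D}](\cdot-t)_+^d$ is a positive multiple of a B-spline. If the knots $t_1<t_2<\cdots$ of $f$ are simple, with coefficients $a_l$, then
\[
[\tau_i,\dots,\tau_{i+D}]f=\sum_lM_i(t_l)\,a_l .
\]
In case (ii) these numbers are non-negative.

For case (i) we use two classical facts. All minors of the collocation matrix $(M_i(t_l))$ are non-negative \cite{Kar68,dB76}. A matrix with this property does not increase the number of sign changes of a vector \cite[Chapter 5]{Kar68}. The vector $(a_l)$ has at most $D$ entries, so it has at most $D-1$ sign changes. This proves (i) for simple knots.

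A term of \eqref{eq:spline} with a knot $t$ of multiplicity $r_t$ is the pointwise limit, as $\eta\downarrow0$, of combinations of $(x-t-l\eta)_+^d$ with $0\le l<r_t$. The number of sign changes cannot increase in a limit, so (i) holds in general.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
(i) Let $b=\lfloor h/(2D+1)\rfloor\ge h/(6D)$, and put $\tau_0=x$. For $1\le|j|\le D$, the interval $(x+(2j-\frac12)b,\,x+(2j+\frac12)b]$ lies in $[x-h,x+h]$ and contains $b$ integers. Let $\tau_j$ be one of these integers at which $|f|$ is smallest. Then
\[
|f(\tau_j)|\le b^{-1/2}\|f\|_{\Z\cap[x-h,x+h]}\quad(j\ne0),\qquad b|j-l|\le|\tau_j-\tau_l|\le3b|j-l| .
\]
For $0\le i\le D$, we have
\[
[\tau_{i-D},\dots,\tau_i]f=\sum_{j=i-D}^i\frac{f(\tau_j)}{\pi_{ij}},\qquad\pi_{ij}=\prod_{l\in[i-D;i]\setminus\{j\}}(\tau_j-\tau_l).
\]
The sign of $\pi_{i0}$ is $(-1)^i$. Moreover, $|\pi_{i0}|\le(3b)^DD!$ and $|\pi_{ij}|\ge b^D(i-j)!\,(D-i+j)!$. Hence $\sum_j|\pi_{i0}/\pi_{ij}|\le6^D$.

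Suppose that $|f(x)|>6^D\max_{j\ne0}|f(\tau_j)|$. Then the term $j=0$ determines the sign of each of the $D+1$ divided differences, so they have $D$ sign changes. This contradicts tameness. The claim follows because $6^D\sqrt{6D}\le15^D$.

(ii) The $D$-th differences of $(f(j))_{j\in I}$ have at most $D-1$ sign changes. Taking differences removes at most one sign change from a sequence, so the first differences have at most $2D-2$. Thus the sequence consists of at most $2D-1$ monotone runs, and its total variation is at most $(4D-2)\max_I|f|$. Summation by parts finishes the proof.
\end{proof}

\section{Auxiliary lemmas}\label{app:aux}

\begin{lemma}\label{lem:lambda}
The function $\lambda$ has the following properties.
\begin{itemize}
\item[(i)] It is non-decreasing in each argument and homogeneous of degree one. It is superadditive: $\sum_i\lambda(a_i,b_i)\le\lambda(\sum_ia_i,\sum_ib_i)$.
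\item[(ii)] We have $\lambda(a,0)=a$ and $\lambda(a,b+b')\le\lambda(a,b)+b'$. For $t\ge1$, $\lambda(a,tb)\le\lambda(a,b)+a\log t$.
\item[(iii)] For integers $a,b\ge0$, there are at most $e^{2\lambda(a,b)}$ vectors of $b$ non-negative integers with sum at most $a$. The same bound holds for the subsets of size at most $a$ of a set with $b$ elements.
\end{itemize}
\end{lemma}

\begin{proof}
Superadditivity is Jensen's inequality for the concave function $\log(e+x)$, and it implies monotonicity. The rest of (i) and (ii) is immediate. For (iii), the number of vectors is $\binom{a+b}a\le(e(a+b)/a)^a$.
\end{proof}

\begin{lemma}\label{lem:gauss}
If $F_1,\dots,F_M$ are non-negative $1$-Lipschitz functions of a standard Gaussian vector, then $\E\max_iF_i^2\le C\big(\max_i(\E F_i)^2+\log(eM)\big)$.
\end{lemma}

\begin{proof}
Integrate the union bound $\mathbb P(\max_i(F_i-\E F_i)>u)\le Me^{-u^2/2}$.
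\end{proof}

\begin{lemma}\label{lem:bernstein}
Let $D\ge4$ and $m=\lceil D/2\rceil$. Let $f$ be a spline of degree $d$ whose knots in $(y-h,y+h)$ have total multiplicity $N\le D/4$. Then $f$ is of class $C^m$ on this interval, and
\[
|f^{(m)}(y)|\le C^D(D/h)^m\sup_{|x-y|\le h}|f(x)| .
\]
\end{lemma}

\begin{proof}
By scaling, take $y=0$ and $h=1$. Put $p=d-m$. Since $D\ge4$, we have $p\ge N\vee1$. In particular $d-N\ge m$, so $f\in C^m$.

Let $g(x)=x_+^p$, and let $P$ be the polynomial of degree less than $N$ that interpolates $g$ at the knots, with multiplicities. The divided differences of $g$ of order $l<p$ on $[-1,1]$ are at most $\binom pl$ in absolute value. By Newton's formula, $|P(z)|\le4^p$ for complex $|z|\le2$. Cauchy's estimates then give $|(g-P)^{(l)}(x)|\le2\cdot4^p\,l!$ for $0<|x|\le1$.

Let $\chi$ be the convolution of $\mathbf 1_{[-1/2,1/2]}$, of $D$ uniform densities on $[-\frac1{8D},\frac1{8D}]$, and of a smooth density on $[-\frac18,\frac18]$. Then $\chi=1$ near $0$, its support lies in $(-1,1)$, and $|\chi^{(l)}|\le(8D)^l$ for $l\le D$. Put $\phi=\chi\,(g-P)$. By Leibniz's rule, in the sense of distributions,
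\[
\phi^{(D)}=p!\,\delta_0^{(m)}+\psi,\qquad\|\psi\|_\infty\le(CD)^D .
\]
The function $\phi$ is of class $C^{p-1}$ and vanishes at each knot to the order of its multiplicity. Hence $f^{(D)}$ annihilates $\phi$. Mollify $\phi$, integrate by parts and pass to the limit. This gives $(-1)^mp!\,f^{(m)}(0)+\int f\psi=0$. Since $p!\ge D^pe^{-D}$ and $D-p=m+1$, the claim follows.
\end{proof}

\begin{lemma}\label{lem:kernel}
For each $m\ge2$ there is an even continuous function $\Phi$, supported in $[-2m,2m]$ and satisfying $|\Phi|\le1$, such that
\begin{itemize}
\item[(i)] $\sum_{j\in\Z}P(j)\Phi(x-j)=P(x)=\int P(y)\Phi(x-y)\,dy$ for every polynomial $P$ of degree less than $m$;
\item[(ii)] $\|\sum_jc_j\Phi(\cdot-j)\|_{L^2(\R)}^2\le\sum_jc_j^2$ for every finite sequence $(c_j)$.
\end{itemize}
\end{lemma}

\begin{proof}
We use the interpolating function of Deslauriers and Dubuc \cite{DD89}. It is the autocorrelation $\Phi(x)=\int\varphi(y)\varphi(x+y)\,dy$ of the Daubechies scaling function $\varphi$ of order $m$ \cite[Chapter 6]{Dau92}. The function $\varphi$ is supported in $[0,2m-1]$ and has orthonormal integer translates. So $|\Phi|\le1$, $\widehat\Phi=|\widehat\varphi|^2\ge0$ and $\sum_l\widehat\Phi(\omega+2\pi l)=1$. It follows that $\sum_l\widehat\Phi(\omega+2\pi l)^2\le1$, which gives (ii). Furthermore, $\widehat\Phi(\omega)=1+O(\omega^{2m})$ at the origin, and $\widehat\Phi$ vanishes to order $2m$ at the non-zero multiples of $2\pi$. These facts and Poisson summation give (i).
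\end{proof}

\begin{thebibliography}{GLCS20}
\small

\bibitem[AD13]{AD13} F.~Aurzada and S.~Dereich. Universality of the asymptotics of the one-sided exit problem for integrated processes. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 49, 2013. arXiv:1008.0485.

\bibitem[BM01]{BM01} L.~Birg\'e and P.~Massart. Gaussian model selection. \emph{J. Eur. Math. Soc.} 3, 2001.

\bibitem[Bol49]{Bol49} G.~Bol. Invarianten linearer Differentialgleichungen. \emph{Abh. Math. Sem. Univ. Hamburg} 16, 1949.

\bibitem[Car62]{Car62} L.~Carleson. Interpolations by bounded analytic functions and the corona problem. \emph{Ann. of Math.} 76, 1962.

\bibitem[Dau92]{Dau92} I.~Daubechies. \emph{Ten Lectures on Wavelets}. SIAM, 1992.

\bibitem[dB76]{dB76} C.~de Boor. Total positivity of the spline collocation matrix. \emph{Indiana Univ. Math. J.} 25, 1976.

\bibitem[DD89]{DD89} G.~Deslauriers and S.~Dubuc. Symmetric iterative interpolation processes. \emph{Constr. Approx.} 5, 1989.

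\bibitem[GHZ20]{GHZ20} C.~Gao, F.~Han and C.-H.~Zhang. On estimation of isotonic piecewise constant signals. \emph{Ann. Statist.} 48, 2020. arXiv:1705.06386.

\bibitem[GLCS20]{GLCS20} A.~Guntuboyina, D.~Lieu, S.~Chatterjee and B.~Sen. Adaptive risk bounds in univariate total variation denoising and trend filtering. \emph{Ann. Statist.} 48, 2020.

\bibitem[Kar68]{Kar68} S.~Karlin. \emph{Total Positivity}, Vol.~I. Stanford University Press, 1968.

\bibitem[Lac11]{Lac11} A.~Lachal. A class of bridges of iterated integrals of Brownian motion related to various boundary value problems involving the one-dimensional polyharmonic operator. arXiv:1108.2132, 2011.

\bibitem[Mas07]{Mas07} P.~Massart. \emph{Concentration Inequalities and Model Selection}. Lecture Notes in Mathematics 1896, Springer, 2007.

\bibitem[MvdG97]{MvdG97} E.~Mammen and S.~van de Geer. Locally adaptive regression splines. \emph{Ann. Statist.} 25, 1997.

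\bibitem[SHH20]{SHH20} Y.~Shen, Q.~Han and F.~Han. On a phase transition in general order spline regression. arXiv:2004.10922, 2020.

\bibitem[SMS18]{SMS18} E.~Sande, C.~Manni and H.~Speleers. Sharp error estimates for spline approximation: explicit constants, $n$-widths, and eigenfunction convergence. arXiv:1810.13418, 2018.

\bibitem[Tsy09]{Tsy09} A.~B.~Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.

\bibitem[Ver18]{Ver18} R.~Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.

\bibitem[Won04]{Won04} E.~Wong. Stationary transformation of integrated Brownian motion. arXiv:math/0412291, 2004.

\bibitem[YCX20]{YCX20} Y.~Yu, S.~Chatterjee and H.~Xu. Localising change points in piecewise polynomials of general degrees. arXiv:2007.09910, 2020.

\end{thebibliography}

\end{document}
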